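\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ue}{u_\eps}
\newcommand{\me}{\mu_\eps}
\newcommand{\ub}{\overline u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[The Cahn-Hilliard equation with ill-prepared data]
{Convergence of the Cahn-Hilliard equation with ill-prepared data and weak random forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $u_t=\Delta(W'(u)-\eps^2\Delta u)+\sigma_\eps f$ on the $d$-dimensional torus, for arbitrary initial data of bounded energy. The source $f$ is random, and its amplitude $\sigma_\eps\to0$ may be smaller than any power of $\eps$. We prove that every limit as $\eps\downarrow0$ solves a Stefan problem in which metastable states are allowed, and that the spinodal region turns at once into a frozen mixture of the two wells. The limit is the gradient flow of the convexified energy if the datum takes no metastable values. The same is true for a residual set of data in the energy space, however they are approximated.
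\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behaviour, as $\eps\downarrow0$, of the solutions $(\ue,\me)$ to
\begin{equation}\label{CH}
\begin{cases}
u_t=\Delta\mu+\sigma_\eps f,\qquad \mu=W'(u)-\eps^2\Delta u&\text{in }Q:=(0,T)\times\T^d,\\
u=\ub_\eps&\text{on }\{0\}\times\T^d.
\end{cases}
\end{equation}
Here $W$ is a double-well potential, such as $W(s)=(1-s^2)^2/4$ in dimension $d\le3$, and $f$ is a fixed random function. The amplitude $\sigma_\eps$ tends to zero, and may do so as fast as $\exp(-\eps^{-\kappa})$ for a certain $\kappa>0$. The data converge weakly to some $\ub$, and we only require a bound on their energy
\[
F_\eps(v)=\int_{\T^d}\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)dx.
\]

For $f=0$, equation \eqref{CH} is the $H^{-1}$-gradient flow of $F_\eps$. These functionals $\Gamma$-converge to $F^{**}(v)=\int W^{**}(v)\,dx$, where $W^{**}$ is the convex envelope of $W$. The gradient flow of $F^{**}$ is the Stefan problem
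\begin{equation}\label{stefan}
u_t=\Delta\beta(u),\qquad u(0)=\ub,\qquad\beta:=(W^{**})'.
\end{equation}
Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved, by the method of \cite{SS}, that $\ue$ converges to the solution of \eqref{stefan} when $d=1$, $f=0$ and the data are well prepared:
\begin{equation}\label{wp}
F_\eps(\ub_\eps)\to F^{**}(\ub).
\end{equation}
Delgadino \cite{De} obtained the analogous result for a degenerate mobility.

Condition \eqref{wp} leaves out the phenomenon that motivates the problem. Set
\[
\Sigma_G:=\{W>W^{**}\},\qquad\Sigma_L:=\{W''<0\},\qquad\Sigma_M:=\Sigma_G\setminus\Sigma_L,
\]
and write $\Sigma_G(\ub):=\ub^{-1}(\Sigma_G)$, and similarly for the other two sets. Values in $\Sigma_L$ are called spinodal, and values in $\Sigma_M$ metastable. A fixed datum violates \eqref{wp} as soon as $\Sigma_G(\ub)$ has positive measure. In the simulations of Bellettini, Fusco and Guglielmi \cite{BFG}, such a datum quickly develops wrinkles in $\Sigma_L(\ub)$, and the later evolution depends on which part of $\Sigma_M(\ub)$ is wrinkled as well. The description of the limit in this situation is left open in \cite{BBMN,De}; see also \cite[Section 7]{KMW}. The obstruction is the large family of unstable stationary patterns at scale $\eps$, near which a solution might stay.

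We show that a very weak random source removes this obstruction, and we derive the limit problem. Informally, our results are the following (see Section \ref{sec:main} for the statements).
\begin{itemize}
\item[-] For all data, every limit solves $u_t=\Delta\mu$. At almost every point it is either in a pure phase, with $u\notin\Sigma_L$ and $\mu=W'(u)$, or in a mixture of the two wells, with $\mu=0$. Moreover $\mu$ vanishes on the interfaces, and a local energy inequality holds.
\item[-] At time $0+$ the energy drops to zero on a \emph{wrinkled set} $\Sigma$, with $\Sigma_L(\ub)\subseteq\Sigma\subseteq\Sigma_G(\ub)$, and equals $W(\ub)$ elsewhere. Inside the spinodal region the profile then stays frozen for a positive time.
\item[-] The limit is the solution of \eqref{stefan} if $\ub$ takes no metastable values. More generally, it suffices that the limit energy density of the data be strictly less than $W(\ub)$ on $\Sigma_M(\ub)$.
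\item[-] For a residual set of $\ub$ in the energy space, the limit is the solution of \eqref{stefan} for \emph{every} approximation $(\ub_\eps)$ of bounded energy.
\end{itemize}

Two limitations should be stated. First, the results do not cover $f=0$, and they fail for suitable deterministic sources. Second, for a smooth datum taking metastable values we neither determine $\Sigma$ nor prove that the limit is unique. In that case the limit need not solve \eqref{stefan}. Examples are given in the Appendix.

The proof replaces the lower bound on slopes used in \cite{BBMN} by a second order principle. If the solution is almost stationary and linearly unstable in a microscopic box, then a tiny shift of $f$, which hardly changes its law, makes the solution move. The energy bound allows motion only in a small fraction of the boxes. Hence a typical blow-up of $\ue$ is a stable entire solution with translation invariant law, and such solutions are constant. The rest of the proof is deterministic.

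Several ideas are borrowed. The comparison of two perturbed trajectories near a saddle point appears, in finite dimension, in \cite{JGNKJ}. We combine it with logarithmic convexity, in the spirit of \cite{AN}, and localize it. Testing stability with derivatives of the solution is classical \cite{CaHo,Ma}. The stress tensor is used as in the sharp interface limit \cite{Ch}. The compensation argument is that of \cite[Lemma 5.1]{Li}; Young measures of forward-backward equations were identified by compensated compactness in \cite{Pl}. The freezing is proved by a local energy method, as in \cite{ADS}.

We mention some further related work. A Stefan problem on this time scale was derived formally by Pego \cite{Pe}, and Stefan problems with metastable states are discussed in \cite{Vi}. The early stage of spinodal decomposition, close to a constant state, is analysed in \cite{MW,BMW}, and invasion fronts in \cite{Sc}. De Giorgi \cite{DG} asked for the limit of the analogous regularization of the Perona-Malik equation. For that equation, in one dimension, Caselli, Freguglia and Picenni \cite{CFP} recently proved compactness and discontinuous dependence on the data. They also established, for particular data, a version of the rapid loss of energy conjectured in \cite{BFG}. We know of no earlier derivation of a limit problem for \eqref{CH} with general spinodal data.

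\section{Notation}
Let $\T^d:=\R^d/\mathbb Z^d$ and fix $T>0$. We write $\|\cdot\|_p$ for the $L^p$ norm in space, and $\|v\|_{-1}:=\|\nabla\Delta^{-1}v\|_2$ for $v$ of zero mean. Integrals without a domain are over the torus. Constants $C$ do not depend on $\eps$.

\subsection{Assumptions on $W$}
We assume that $W\in C^3(\R;[0,+\infty))$ and that:
\begin{enumerate}
\item[i)] $W$ vanishes exactly at $\pm1$;
\item[ii)] there are $-1<s_-<s_+<1$ such that $W''<0$ in $(s_-,s_+)$ and $W''>0$ outside $[s_-,s_+]$;
\item[iii)] there is $q\in[0,2]$, with $q=0$ if $d\ge4$, such that $|W''(s)|+|W'''(s)|\le C(1+|s|)^q$ for all $s$, and $W''(s)\ge|s|^q/C$ for large $|s|$.
\end{enumerate}
Thus $\Sigma_G=(-1,1)$, $\Sigma_L=(s_-,s_+)$ and $W^{**}=W\one_{\R\setminus\Sigma_G}$. We set $H:=W\one_{\Sigma_M}$, a bounded upper semicontinuous function.

\subsection{Assumptions on $f$}
The source $f$ is a random element of $L^2(Q)$ with zero spatial mean. We assume that there is $\ell\in\mathbb N$ such that, for $\xi\in C_c^\infty(Q)$ of zero spatial mean,
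\begin{equation}\label{noise}
\sup_{A}|\Prob(f+\xi\in A)-\Prob(f\in A)|\to0\qquad\text{as }\|\xi\|_{C^\ell}\to0,
\end{equation}
where $A$ ranges over the Borel subsets of $L^2(Q)$.

For an example, let $(b_j)_{j\in\mathbb Z^{d+1}}$ be the real Fourier basis of $L^2(Q)$, let $(X_j)$ be independent standard Gaussians, and let $\ell>(d+1)/2$. Take $f=\sum|j|^{-\ell}X_jb_j$, summing over the nonzero spatial frequencies. By the Cameron-Martin theorem, the left hand side of \eqref{noise} is at most $C\|\xi\|_{H^\ell}$. For large $\ell$ this $f$ has any prescribed finite smoothness.

\subsection{The solutions $\ue$ and $u^S$}
For $\ub_\eps\in H^1(\T^d)$, the Galerkin method (see \cite[Chapter III]{Te}) gives a unique solution of \eqref{CH} with
\[
\ue\in C([0,T];H^1)\cap L^2(0,T;H^3),\qquad\me\in L^2(0,T;H^1).
\]
It depends continuously on $f$ in $C([0,T];H^{-1})$, so the events considered below are measurable. Set $e_\eps:=\frac{\eps^2}2|\nabla\ue|^2+W(\ue)$. For $\varphi\in C^\infty(\T^d)$ we have
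\begin{equation}\label{locen}
\begin{aligned}
\frac d{dt}\int\varphi e_\eps={}&-\int\big(\varphi|\nabla\me|^2+\me\nabla\me\cdot\nabla\varphi\big)
+\eps^2\int\nabla\me\cdot\nabla(\nabla\varphi\cdot\nabla\ue)\\
&+\sigma_\eps\int f\,(\varphi\me-\eps^2\nabla\varphi\cdot\nabla\ue).
\end{aligned}
\end{equation}

For $\ub\in L^{q+2}(\T^d)$, that is, for $F^{**}(\ub)<+\infty$, we denote by $u^S$ the gradient flow solution of \eqref{stefan}. It satisfies $\beta(u^S)\in L^2(0,T;H^1)$, and $t\mapsto F^{**}(u^S(t))$ is continuous \cite[Chapter III]{Br}.

\section{Statement of the main result}\label{sec:main}
We begin with the limit problem.

\begin{definition}[{\bf Two-phase solutions}]\label{def}
Let $u\in L^\infty(0,T;L^{q+2})\cap C([0,T];H^{-1})$ and $\mu\in L^2(0,T;H^1)$. The pair $(u,\mu)$ is a two-phase solution with datum $\ub$ if:
\begin{itemize}
\item[(a)] $u_t=\Delta\mu$ in $Q$ and $u(0)=\ub$;
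\item[(b)] $u\notin\Sigma_L$ and $\mu=W'(u)$ a.e. in $\{\mu\ne0\}$, while $|u|\le1$ a.e. in $\{\mu=0\}$;
\item[(c)] $\mu^{(+)}:=\mu\one_{\{u\ge s_+\}}$ and $\mu^{(-)}:=\mu\one_{\{u\le s_-\}}$ belong to $L^2(0,T;H^1)$;
\item[(d)] the energy density $e:=W(u)\one_{\{\mu\ne0\}}$ satisfies $e_t\le\dv(\mu\nabla\mu)-|\nabla\mu|^2$ in $\mathcal D'(Q)$.
\end{itemize}
\end{definition}

Condition (c) is the weak form of the Maxwell rule: $\mu=0$ on the boundary of each pure phase.

\begin{theorem}[{\bf Convergence of solutions}]\label{main}
There is $\kappa>0$, depending only on $d$ and $q$, with the following property. Suppose that
\begin{equation}\label{hyp}
e^{-\eps^{-\kappa}}\le\sigma_\eps\to0,\qquad\sup_\eps F_\eps(\ub_\eps)<+\infty,\qquad\ub_\eps\rightharpoonup\ub\ \text{ in }L^2(\T^d).
\end{equation}
Then every sequence $\eps\downarrow0$ has a subsequence along which, almost surely, $(\ue,\me,e_\eps)$ is relatively compact in
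\[
C([0,T];H^{-1})\times L^2(Q)\times L^1(Q),
\]
and each limit point $(u,\mu,e)$ consists of a two-phase solution with datum $\ub$ and its energy density. The corresponding Young measure of $(\ue)$ is $\delta_u$ in $\{\mu\ne0\}$, and $\frac{1+u}2\delta_1+\frac{1-u}2\delta_{-1}$ in $\{\mu=0\}$.
\end{theorem}

The next theorem is deterministic.

\begin{theorem}[{\bf The wrinkled set}]\label{wrinkle}
Let $(u,\mu)$ be a two-phase solution with datum $\ub\in L^{q+2}(\T^d)$.
\begin{itemize}
\item[(i)] There is a measurable set $\Sigma$, with $\Sigma_L(\ub)\subseteq\Sigma\subseteq\Sigma_G(\ub)$, such that $e(t)\to W(\ub)\one_{\T^d\setminus\Sigma}$ weakly$^*$ as measures, when $t\downarrow0$ outside a null set.
\item[(ii)] For all $t\in[0,T]$,
\[
\|u(t)-u^S(t)\|_{-1}^2\le t\int_{\Sigma_G(\ub)\setminus\Sigma}W(\ub)\,dx.
\]
If $\Sigma=\Sigma_G(\ub)$ up to a null set, then $u=u^S$, $\mu=\beta(u^S)$ and $e=W^{**}(u^S)$.
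\item[(iii)] Suppose that, in an open set $O$, the values of $\ub$ lie in a compact subset of $\Sigma_L$. Then for each compact $O'\subset O$ there is $\tau>0$ such that $\mu=0$ and $u=\ub$ a.e. in $(0,\tau)\times O'$.
\item[(iv)] There is a residual set $\mathcal G\subset L^{q+2}(\T^d)$, depending only on $W$ and $T$, such that $\Sigma=\Sigma_G(\ub)$ up to a null set whenever $\ub\in\mathcal G$.
\end{itemize}
\end{theorem}

\begin{corollary}[{\bf Convergence to the Stefan problem}]\label{cor}
Assume \eqref{hyp} and one of the following:
\begin{itemize}
\item[(A)] for each weak$^*$ limit point $\overline e$ of the measures $e_\eps(0)\,dx$, the density of the absolutely continuous part of $\overline e$ is strictly less than $W(\ub)$ a.e. in $\Sigma_M(\ub)$;
\item[(B)] $\ub\in\mathcal G$.
\end{itemize}
Then, in probability, $\ue\to u^S$ in $C([0,T];H^{-1})$, $\me\to\beta(u^S)$ in $L^2(Q)$, and $F_\eps(\ue(t))\to F^{**}(u^S(t))$ for each $t\in(0,T)$.
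\end{corollary}

Condition (A) is empty if $\Sigma_M(\ub)$ is a null set, and it follows from \eqref{wp}. Condition (B) is of a different nature: for a generic $\ub\in L^{q+2}$, both $\Sigma_L(\ub)$ and $\Sigma_M(\ub)$ have positive measure.

Randomness enters only through the following statement.

\begin{theorem}[{\bf Absence of unstable microstructure}]\label{core}
There is $\kappa=\kappa(d,q)>0$ such that, under \eqref{hyp},
\[
\int_Q\Big(|\eps^2\Delta\ue|+|\min\{W''(\ue),0\}|\Big)\,dx\,dt\to0\qquad\text{in probability}.
\]
\end{theorem}

\section{Proof of Theorem \ref{core}: preliminary lemmata}
For $s,s_0\in\R$, let $\osc(s,s_0)$ be the maximum of $|W''-W''(s_0)|$ between $s$ and $s_0$. By assumption iii),
\begin{equation}\label{osc}
\osc(s,s_0)\le C(1+|s|+|s_0|)^q\min\{1,|s-s_0|\}.
\end{equation}
We set $r:=2(d+4)/(d+2)>2$.

\begin{lemma}[{\bf Uniform bounds}]\label{bounds}
There are $p>\max\{d,(d+4)/2\}$ and $\gamma\in(0,1)$, depending only on $d$ and $q$, such that the following bounds hold, with deterministic constants, whenever $\|\sigma_\eps f\|_{L^2(Q)}\le1$:
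\begin{itemize}
\item[(a)] $\sup_tF_\eps(\ue(t))+\|\me\|_{L^2(0,T;H^1)}\le C$;
\item[(b)] $\ue$, $\me$, $W'(\ue)$, $\eps\nabla\ue$ and $\eps^2\nabla^2\ue$ are bounded in $L^r(Q)$, $e_\eps$ is bounded in $L^{r/2}(Q)$, and $W''(\ue)$ in $L^p(Q)$;
\item[(c)] $\int_0^{T-\tau}\!\int\osc(\ue(t+\tau),\ue(t))^p\,dx\,dt\le C(\tau/\eps)^\gamma$ for $0\le\tau\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f$ has zero mean, \eqref{locen} with $\varphi=1$ gives
\begin{equation}\label{en}
\frac d{dt}F_\eps(\ue)\le-\frac12\|\nabla\me\|_2^2+C\sigma_\eps^2\|f\|_2^2.
\end{equation}
Also $|\int\me|=|\int W'(\ue)|\le C(1+F_\eps(\ue))$. This proves (a).

Uniformly in time, $W'(\ue)$ is bounded in $L^{(q+2)/(q+1)}\subset H^{-1}$, and $\eps^2\Delta\ue$ is bounded in $H^{-1}$. Hence so is $\me$. The interpolation inequality $\|\me\|_r^r\le C\|\me\|_{H^1}^2\|\me\|_{H^{-1}}^{r-2}$ then bounds $\me$ in $L^r(Q)$.

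We test $W'(\ue)-\eps^2\Delta\ue=\me$ with truncations of $|\beta(\ue)|^{r-2}\beta(\ue)$. Since $\beta$ is nondecreasing and $W'-\beta$ is bounded, we get $\|W'(\ue)\|_r\le\|\me\|_r+C$. The Calder\'on-Zygmund inequality and interpolation give the other $L^r$ bounds. The bound on $e_\eps$ follows from $W(s)\le C(1+|sW'(s)|)$.

If $q=0$, set $p:=d+4$ and $p_1:=2p$. If $q>0$, set $p:=4$ and $p_1:=21/5$; in this case $r\ge14/5$ and $(1+|s|)^q\le C(1+|W'(s)|)^{2/3}$. In both cases $(1+|\ue|)^q$ is bounded in $L^{p_1}(Q)$, and (b) is proved.

Let $\gamma:=1-p/p_1$ and $D:=\ue(\cdot+\tau)-\ue$. By \eqref{osc} and H\"older's inequality, the integral in (c) is at most $C(\int_0^{T-\tau}\|D\|_2^2\,dt)^\gamma$. Finally,
\[
\|D(t)\|_2^2\le\|\nabla D(t)\|_2\|D(t)\|_{-1}\le\frac C\eps\int_t^{t+\tau}\|\partial_t\ue\|_{-1},
\]
and $\partial_t\ue$ is bounded in $L^2(0,T;H^{-1})$. This gives (c).
\end{proof}

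For $U\in H^1_{\rm loc}(\R^d)$ we consider the second variation
\[
\mathcal Q_U(\phi):=\int_{\R^d}\big(|\nabla\phi|^2+W''(U)\phi^2\big)\,dy.
\]

\begin{lemma}[{\bf Stable stationary fields}]\label{liouville}
Let $(U,M)$ be a random element of $H^1_{\rm loc}(\R^d)\times\R$ whose law is invariant under translations of $U$, with $\E\int_{B_1}|\nabla U|^2<+\infty$. Suppose that almost surely
\[
-\Delta U+W'(U)=M,\qquad\mathcal Q_U(\Delta\psi)\ge0\quad\text{for all }\psi\in C_c^\infty(\R^d).
\]
Then almost surely $U$ is constant and $W''(U)\ge0$.
\end{lemma}

\begin{proof}
By conditioning, we may assume that $|M|\le M_0$ for a constant $M_0$. Choose $s^*$ with $W'>M_0$ in $(s^*,+\infty)$, and set $G(s):=\min\{\max\{s-s^*,0\},1\}$. For $0\le\zeta\in C_c^\infty(\R^d)$,
\[
0\le\int_{\R^d}\zeta\,(W'(U)-M)\,G(U)\le-\int_{\R^d}G(U)\nabla U\cdot\nabla\zeta.
\]
The right hand side has zero expectation, by translation invariance. Hence $U\le s^*$. A lower bound follows in the same way. By elliptic regularity, $U$ is bounded in $C^3(\R^d)$ by a deterministic constant. Since $\Delta C_c^\infty(\R^d)$ is dense in $H^1(\R^d)$, we obtain $\mathcal Q_U\ge0$ on all of $H^1(\R^d)$.

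Let $v:=\partial_iU$, so that $\Delta v=W''(U)v$, and let $c\in\R$. Apply the stability inequality to $(|v|+c)\zeta(\cdot/n)$, take the expectation, divide by $n^d$ and let $n\to\infty$. With all fields evaluated at the origin, we get
\[
\E\big[|\nabla v|^2+W''(U)(|v|+c)^2\big]\ge0.
\]
For $c=0$ the left hand side equals $\E[\dv(v\nabla v)]=0$. Therefore the term linear in $c$ vanishes: $\E[W''(U)|v|]=0$.

By Kato's inequality, $\Delta|v|-W''(U)|v|$ is a nonnegative measure. We have just seen that its expectation is zero, so it vanishes almost surely. By the strong maximum principle, $v$ either vanishes identically or has no zeros. In both cases $U$ is monotone in $y_i$. Integrating $|v|$ along a segment of length $n$ gives $n\,\E|v|\le C$ for all $n$, so $v=0$. Thus $U$ is constant, and $\mathcal Q_U\ge0$ forces $W''(U)\ge0$.
\end{proof}

\section{Localization of instabilities}
Let $p,\gamma$ be as in Lemma \ref{bounds}. Choose $b\ge4$ with $b(1-d/p)\ge4$, and then $\kappa>0$ with
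\begin{equation}\label{kappa}
2\kappa(2p+2+bd)<\gamma.
\end{equation}
We use the scales
\[
N:=\lceil\eps^{-2\kappa}\rceil,\qquad R:=N^b,\qquad\tau:=\exp(-2\eps^{-\kappa}),
\]
and note that $\eps R\to0$. Fix $\psi\in C_c^\infty(\R^d)$, $\delta>0$, and $0\le\chi\in C_c^\infty(0,1)$ with integral $1$. In this section constants may depend on $\psi$, $\delta$ and $\chi$.

Let $(t_0,x_0)\in Q$ with $t_0+\eps^2N<T$. On $[0,N]\times\T_\eps$, where $\T_\eps:=\R^d/\eps^{-1}\mathbb Z^d$, define
\[
U(s,y):=\ue(t_0+\eps^2s,x_0+\eps y),\qquad U_0:=U(0,\cdot).
\]
We call a realization of $f$ \emph{unstable} at $(t_0,x_0)$ if $\mathcal Q_{U_0}(\Delta\psi)<-\delta$. We call it \emph{quiet} at $(t_0,x_0)$ if $\|\sigma_\eps f\|_{L^2(Q)}\le1$ and
\begin{equation}\label{quiet}
\int_{B_R}|W''(U_0)|^p\le NR^d,\qquad\|\osc(U,U_0)\|_{L^p((0,N)\times B_R)}\le N^{-2}.
\end{equation}
Finally, we introduce the deterministic shift
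\[
\xi(t,x):=\frac{\tau}{\eps^2\sigma_\eps}\,\chi\Big(\frac{t-t_0}{\eps^2}\Big)\,(\Delta\psi)\Big(\frac{x-x_0}\eps\Big).
\]

\begin{lemma}[{\bf Growth of a perturbation}]\label{growth}
For $\eps$ small enough, independently of $(t_0,x_0)$ and $f$, the following holds. If $f$ is unstable at $(t_0,x_0)$, then $f$ and $f+\xi$ are not both quiet at $(t_0,x_0)$.
\end{lemma}

\begin{proof}
Suppose that both are quiet. Let $\widetilde U$ be the rescaled solution with source $f+\xi$. Since $\xi=0$ for $t\le t_0$, we have $\widetilde U(0)=U_0$. In this proof $\|\cdot\|$ is the norm of $L^2(\T_\eps)$.

\emph{Step 1. The equation for the difference.} Set
\[
w:=\nabla\Delta^{-1}(\widetilde U-U),\qquad a:=\int_0^1W''\big(U+\theta(\widetilde U-U)\big)\,d\theta.
\]
Then $w(0)=0$ and
\begin{equation}\label{weq}
w_s+\Delta^2w-\nabla(a\dv w)=\tau\chi(s)\nabla\psi.
\end{equation}
We have $a\dv w=W'(\widetilde U)-W'(U)$. Lemma \ref{bounds} and Poincar\'e's inequality therefore give
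\begin{equation}\label{poly}
\sup_s\|w(s)\|+\|a\dv w\|_{L^2((0,N)\times\T_\eps)}\le C\eps^{-1-d/2}.
\end{equation}
Moreover $|a-W''(U_0)|\le\osc(U,U_0)+\osc(\widetilde U,U_0)$. By \eqref{quiet}, in the norm of $L^p((0,N)\times B_R)$,
\begin{equation}\label{acoef}
\|a-W''(U_0)\|_{L^p}\le2N^{-2},\qquad\frac NR\|a\|_{L^p}\le CN^{1+2/p-b(1-d/p)}\le CN^{-2}.
\end{equation}

\emph{Step 2. Localization.} Let $\mathcal A$ be the self-adjoint operator on $L^2(\T_\eps;\R^d)$ associated with the closed form
\[
\mathfrak a(v,\varphi):=\int_{\T_\eps}\Delta v\cdot\Delta\varphi+\int_{B_R}W''(U_0)\dv v\,\dv\varphi,\qquad v,\varphi\in H^2.
\]
Since $W''$ is bounded below,
\begin{equation}\label{garding}
\mathfrak a(v,v)\ge\tfrac12\|\Delta v\|^2-C\|v\|^2.
\end{equation}
For a time interval $I$ of length one, set $\|v\|_I:=\sup_I\|v\|+\|\Delta v\|_{L^2(I\times\T_\eps)}$. The exponent $r_1:=2p/(p-1)$ lies in $(2,r)$, because $p>(d+4)/2$. The Gagliardo-Nirenberg inequality thus gives, uniformly in $\eps$,
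\begin{equation}\label{GN}
\|v\|_{L^{r_1}(I\times\T_\eps)}+\|\nabla v\|_{L^{r_1}(I\times\T_\eps)}\le C\|v\|_I.
\end{equation}

Take a smooth $\Theta:\R^d\to[0,1]$, equal to $0$ in $B_{1/2}$ and to $1$ outside $B_1$. Define, on $\T_\eps$,
\[
\rho(y):=\exp(-N\Theta(y/R)),\qquad v:=\rho w.
\]
For small $\eps$ we have $\rho=1$ on the support of $\psi$. Outside $B_R$ we have $\rho=e^{-N}$. The first and second derivatives of $\log\rho$ are bounded by $CN/R\le CN^{-2}$.

Testing \eqref{weq} with $\rho\varphi$, we find $v_s+\mathcal Av=\tau\chi\nabla\psi+\mathcal R$, where
\begin{align*}
|\langle\mathcal R,\varphi\rangle|\le{}&\frac{CN}R\|v\|_{H^2}\|\varphi\|_{H^2}
+e^{-N}\int_{\T_\eps\setminus B_R}|a\dv w|\,|\dv\varphi|\\
&+C\int_{B_R}\Big(|a-W''(U_0)|+\frac NR|a|\Big)(|v|+|\nabla v|)(|\varphi|+|\nabla\varphi|).
\end{align*}
For small $\eps$ we have $e^{-N}\eps^{-1-d/2}\le N^{-2}\tau$. Hence \eqref{poly}, \eqref{acoef} and \eqref{GN} give
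\begin{equation}\label{rem}
\int_I|\langle\mathcal R,\varphi\rangle|\,ds\le CN^{-2}(\|v\|_I+\tau)\|\varphi\|_I,\qquad I\subset(0,N).
\end{equation}

On $I=(n,n+1)$, let $v^0$ solve $v^0_s+\mathcal Av^0=\tau\chi\nabla\psi$ with $v^0(n)=v_n:=v(n)$. The energy estimate based on \eqref{garding} gives $\|v^0\|_I\le C(\|v_n\|+\tau)$. Together with \eqref{rem}, it also gives $\|v-v^0\|_I\le CN^{-2}(\|v\|_I+\tau)$. Absorbing, we get $\|v-v^0\|_I\le CN^{-2}(\|v_n\|+\tau)$. Set
\[
S:=e^{-\mathcal A},\qquad\Phi(z):=\int_0^1\chi(s)e^{-(1-s)z}\,ds,\qquad X:=\Phi(\mathcal A)\nabla\psi.
\]
Then $\|S\|\le C$, and we have shown that
\begin{equation}\label{rec}
\|v_1-\tau X\|\le CN^{-2}\tau,\qquad\|v_{n+1}-Sv_n\|\le CN^{-2}(\|v_n\|+\tau)\quad(1\le n<N).
\end{equation}

\emph{Step 3. Exponential growth.} Let $\mathsf m$ be the spectral probability measure of $\mathcal A$ at $\nabla\psi$, and let $\alpha:=\delta/\|\nabla\psi\|^2$. Since $\mathfrak a(\nabla\psi,\nabla\psi)=\mathcal Q_{U_0}(\Delta\psi)<-\delta$, the mean of $\mathsf m$ is less than $-\alpha$. The function $\Phi$ is positive, convex and decreasing, and $\Phi(0)=1$. So $\|X\|\ge\|\nabla\psi\|$ by Jensen's inequality. Since $e^{-2z}$ and $\Phi^2$ are both decreasing, Chebyshev's and Jensen's inequalities give
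\[
\int e^{-2z}\Phi^2\,d\mathsf m\ge\int e^{-2z}\,d\mathsf m\int\Phi^2\,d\mathsf m\ge e^{2\alpha}\int\Phi^2\,d\mathsf m.
\]
In terms of $\varrho(Y):=\|SY\|/\|Y\|$, this says that $\varrho(X)\ge e^\alpha$.

We use two properties of $\varrho$. First, $\varrho(SY)\ge\varrho(Y)$, because $\|SY\|^2=\langle S^2Y,Y\rangle$. Second, $\varrho(Y')\ge\varrho(Y)-C\eta$ whenever $\|Y'-Y\|\le\eta\|Y\|$ and $\eta\le1/2$.

We claim that, for a suitable $C_1$ and $1\le n\le N$,
\[
\varrho(v_n)\ge e^\alpha-C_1nN^{-2},\qquad\|v_n\|\ge\tfrac12\tau\|\nabla\psi\|e^{\alpha(n-1)/2}.
\]
For $n=1$ this follows from \eqref{rec}. Suppose that it holds for some $n<N$. Then $\varrho(v_n)\ge e^{3\alpha/4}$ for small $\eps$, and \eqref{rec} gives $\|v_{n+1}-Sv_n\|\le CN^{-2}\|Sv_n\|$, with $C$ independent of $C_1$. Therefore
\[
\varrho(v_{n+1})\ge\varrho(v_n)-C_1N^{-2},\qquad\|v_{n+1}\|\ge(1-CN^{-2})\|Sv_n\|\ge e^{\alpha/2}\|v_n\|,
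\]
and the claim follows.

Now $\tau e^{\alpha N/2}$ exceeds every power of $1/\eps$, while $\|v_N\|\le\|w(N)\|$. This contradicts \eqref{poly}.
\end{proof}

\begin{corollary}[{\bf Unstable boxes are rare}]\label{rare}
Under \eqref{hyp}, for all $\psi\in C_c^\infty(\R^d)$ and $\delta>0$,
\[
\lim_{\eps\downarrow0}\int_Q\Prob\big(\mathcal Q_{\ue(t_0,x_0+\eps\,\cdot)}(\Delta\psi)<-\delta\big)\,dx_0\,dt_0=0.
\]
\end{corollary}

\begin{proof}
The times $t_0\ge T-\eps^2N$ are negligible. By \eqref{hyp}, $\|\xi\|_{C^\ell}\le C\eps^{-2\ell-2}e^{-\eps^{-\kappa}}\to0$. Lemma \ref{growth} and \eqref{noise} give, uniformly in $(t_0,x_0)$,
\[
\Prob(f\text{ is unstable})\le2\,\Prob(f\text{ is not quiet})+o(1).
\]
The event $\|\sigma_\eps f\|_{L^2(Q)}\le1$ has probability tending to $1$. On this event we apply Fubini's theorem, Markov's inequality and Lemma \ref{bounds} (b), (c). They show that the set of $(t_0,x_0)$ at which \eqref{quiet} fails has measure at most
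\[
CN^{-1}+CN^{2p}\,NR^d\,(\eps N)^\gamma.
\]
This tends to zero by \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Condition on the event $\|\sigma_\eps f\|_{L^2(Q)}\le1$, and choose $(t,x)$ uniformly in $Q$, independently of $f$. The random pair
\[
(U_\eps,M_\eps):=(\ue,\me)(t,x+\eps\,\cdot)
\]
has a translation invariant law. By Lemma \ref{bounds}, for each ball $B\subset\R^d$,
\[
\E\big[\|U_\eps\|_{H^2(B)}^2+\|M_\eps\|_{L^2(B)}^2+\|W'(U_\eps)\|_{L^2(B)}^2\big]\le C_B,\qquad\E\|\nabla M_\eps\|^2_{L^2(B)}\le C_B\eps^2.
\]
Hence the laws are tight in $H^1_{\rm loc}\times L^2_{\rm loc}$. Let $(U,M)$ be any limit in law.

The maps $U\mapsto W'(U)$ and $U\mapsto W''(U)$ are continuous from $H^1_{\rm loc}$ to $L^1_{\rm loc}$. So $M$ is constant in space and $-\Delta U+W'(U)=M$. Also, the set $\{\mathcal Q_U(\Delta\psi)<-\delta\}$ is open, so it has probability zero by Corollary \ref{rare}. Using countably many $\psi$ and $\delta$, we see that Lemma \ref{liouville} applies.

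It follows that
\[
\int_{B_1}\big(|M_\eps-W'(U_\eps)|+|\min\{W''(U_\eps),0\}|\big)\,dy
\]
tends to zero in law. This variable has bounded second moment, so its expectation tends to zero. That expectation is $|B_1|/T$ times the conditional expectation of the integral in the statement.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:conv}
Choose a subsequence along which the convergence in Theorem \ref{core} holds almost surely, and fix a realization for which it holds. We show that any further subsequence has a subsequence with the asserted limit.

\emph{Step 1. Weak limits.} By Lemma \ref{bounds} and interpolation,
\begin{equation}\label{small}
\eps\nabla\ue\to0,\qquad\eps^2\nabla^2\ue\to0\qquad\text{in }L^s(Q)\text{ for all }s<r.
\end{equation}
We may assume that $\ue\to u$ in $C([0,T];H^{-1})$, that $\me\rightharpoonup\mu$ in $L^2(0,T;H^1)$, and that $e_\eps\rightharpoonup e$ in $L^{r/2}(Q)$. Then (a) of Definition \ref{def} holds. We may also assume that $(\ue)$ generates a Young measure $\lambda=\lambda_{t,x}$. It is supported in $K:=\R\setminus\Sigma_L$ by Theorem \ref{core}, and
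\[
u=\int s\,d\lambda,\qquad\mu=\int W'\,d\lambda,\qquad e=\int W\,d\lambda.
\]

\emph{Step 2. Compactness in space.} Call a sequence $(z_\eps)$ equicontinuous in space if
\[
\lim_{\delta\downarrow0}\ \limsup_{\eps\downarrow0}\ \sup_{|y|\le\delta}\|z_\eps(\cdot,\cdot+y)-z_\eps\|_{L^1(Q)}=0.
\]
The sequence $(\me)$ has this property. The pressure $\pi_\eps:=\me\ue-W(\ue)$ satisfies
\[
\nabla\pi_\eps=\ue\nabla\me+\dv\Big(\frac{\eps^2}2|\nabla\ue|^2\,\mathrm{Id}-\eps^2\nabla\ue\otimes\nabla\ue\Big).
\]
Let $r_0:=2r/(r+2)\in(1,r/2)$. Then $\ue\nabla\me$ is bounded in $L^{r_0}(Q)$, and the tensor tends to zero in $L^{r_0}(Q)$ by \eqref{small}. By the Calder\'on-Zygmund inequality, $\pi_\eps$ is the sum of a sequence bounded in $L^{r_0}(0,T;W^{1,r_0})$ and a sequence tending to zero in $L^{r_0}(Q)$. So $(\pi_\eps)$ is equicontinuous in space, and its weak limit $\pi$ belongs to $L^{r_0}(0,T;W^{1,r_0})$.

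Set $P(s):=sW'(s)-W(s)$ and $\Gamma:=(W',P):K\to\R^2$. The map $\Gamma$ is proper, and it is injective on each of the two components of $K$. Suppose that $a_-\le s_-$ and $a_+\ge s_+$ satisfy $W'(a_-)=W'(a_+)=z$. As a function of $z$, the difference $P(a_+)-P(a_-)$ has derivative $a_+-a_->0$ and vanishes at $z=0$. Hence $\Gamma(K)$ consists of two closed arcs, which meet only at $\Gamma(\pm1)=0$.

Consequently every $g\in C_c(\R\setminus\{\pm1\})$ agrees on $K$ with $G\circ\Gamma$, for some $G\in C_c(\R^2)$. Since $\me-W'(\ue)\to0$ in measure and $\lambda$ is supported in $K$, we have $g(\ue)-G(\me,\pi_\eps)\to0$ in $L^1(Q)$. Thus $(g(\ue))$ is equicontinuous in space.

\emph{Step 3. Compactness in time.} Let $\eta_\delta$ be an even mollifier in space. Then $\ue*\eta_\delta\to u*\eta_\delta$ in $L^1(Q)$. By \eqref{locen} and Lemma \ref{bounds}, $\int\varphi e_\eps$ is bounded in $BV(0,T)$ for each smooth $\varphi$. Hence also $e_\eps*\eta_\delta\to e*\eta_\delta$ in $L^1(Q)$.

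Let $g$ be as in Step 2, let $\varphi\in C(\overline Q)$ and $A_\eps:=\varphi g(\ue)$. Let $B_\eps$ be either $\ue$ or $e_\eps$, and write
\[
\int_QA_\eps B_\eps=\int_QA_\eps\,(B_\eps*\eta_\delta)+\int_Q(A_\eps-A_\eps*\eta_\delta)B_\eps.
\]
We let $\eps\downarrow0$ and then $\delta\downarrow0$. The last term vanishes, because $A_\eps$ is bounded and equicontinuous in space and $B_\eps$ is bounded in $L^{r/2}(Q)$. We obtain, a.e. in $Q$ and for all $g\in C_c(\R\setminus\{\pm1\})$,
\[
\int sg(s)\,d\lambda=u\int g\,d\lambda,\qquad\int Wg\,d\lambda=e\int g\,d\lambda.
\]

By the first identity, the restriction of $\lambda$ to $\R\setminus\{\pm1\}$ is $\theta\delta_u$, for some $\theta\in[0,1]$. If $\theta>0$, the second identity gives $0<W(u)=e=\theta W(u)$, so $\theta=1$. Therefore there are two cases:
\begin{itemize}
\item[-] $\lambda=\delta_u$ with $u\in K\setminus\{\pm1\}$, and then $\mu=W'(u)\ne0$;
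\item[-] $\lambda$ is supported in $\{\pm1\}$, and then $\mu=0$ and $e=0$.
\end{itemize}
This proves (b) and identifies both $\lambda$ and $e$. In either case $W'$, $W$ and $P$ are constant on the support of $\lambda$. Hence $\me\to\mu$ in $L^2(Q)$, $e_\eps\to e$ in $L^1(Q)$, and $(\mu,\pi)\in\Gamma(K)$ a.e.

\emph{Step 4. The Maxwell rule.} For a.e. $t$, the map $(\mu,\pi)$ is absolutely continuous along almost every line parallel to a coordinate axis, and takes values in $\Gamma(K)$. On each interval of such a line where $\mu\ne0$, it stays on one of the two arcs. On that interval $\mu^{(+)}$ therefore coincides either with $\mu$ or with $0$. It follows that $\mu^{(+)}$ is absolutely continuous along the line, with derivative bounded in modulus by that of $\mu$. The same holds for $\mu^{(-)}$, and (c) follows.

\emph{Step 5. The energy inequality.} The last two terms of \eqref{locen} tend to zero in $L^1(0,T)$, by \eqref{small} and since $\sigma_\eps\to0$. The strong convergence of $\me$ and lower semicontinuity then give (d). If in addition $e_\eps(0)\,dx\to\overline e$ weakly$^*$, they also give, for smooth $\varphi\ge0$ and a.e. $t$,
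\begin{equation}\label{ebar}
\int\varphi e(t)+\int_0^t\!\!\int\big(\varphi|\nabla\mu|^2+\mu\nabla\mu\cdot\nabla\varphi\big)\le\int\varphi\,d\overline e.
\end{equation}
The theorem is proved.\qed

\section{Proof of Theorem \ref{wrinkle}}
Given a two-phase solution, we define the metastable part of the potential and the excess energy:
\[
\nu:=\mu-\beta(u)=\min\{\mu^{(+)},0\}+\max\{\mu^{(-)},0\},\qquad h:=e-W^{**}(u)=W(u)\one_{\{\nu\ne0\}}.
\]
Both are bounded. By (c), $\nu\in L^2(0,T;H^1)$ and $\nabla\nu=\one_{\{\nu\ne0\}}\nabla\mu$.

By convexity, $W^{**}(u(t+s))-W^{**}(u(t))\ge\beta(u(t))\,(u(t+s)-u(t))$. Multiply by a nonnegative test function, divide by $s$, use (a) and let $s\downarrow0$. This gives
\[
\partial_tW^{**}(u)\ge\dv(\beta(u)\nabla\mu)-\nabla\beta(u)\cdot\nabla\mu.
\]
Subtracting from (d), we obtain
\begin{equation}\label{hineq}
h_t\le\dv(\nu\nabla\nu)-|\nabla\nu|^2\qquad\text{in }\mathcal D'(Q).
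\end{equation}

There is a set of \emph{regular times}, of full measure, at which (b) and (c) hold and between which (d) and \eqref{hineq} can be integrated against any smooth $\varphi(x)\ge0$. By monotonicity, as $t\downarrow0$ along regular times, $e(t)$ converges weakly$^*$ to a measure $e_0$, and $h(t)$ converges weakly$^*$ to a function $h_0\in L^\infty$. For regular $t$, \eqref{ebar} holds with $e_0$ in place of $\overline e$. Moreover $\int h(t)$ is nonincreasing, and
\begin{equation}\label{hglob}
\int h(t)+\int_0^t\|\nabla\nu\|_2^2\le\int h_0.
\end{equation}
For $0\le G\in H^1\cap L^\infty$, (a) and \eqref{hineq} also give
\begin{equation}\label{test}
\max\Big\{\Big|\int G\,(u(t)-\ub)\Big|,\ \int G\,(h(t)-h_0)\Big\}\le C\sqrt t\,\|\nabla G\|_2\|\nabla\mu\|_{L^2(Q)}.
\end{equation}

The next lemma says that a metastable state can be present only if all of its energy is available.

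\begin{lemma}[{\bf Dichotomy}]\label{dich}
Let $u_j,\nu_j,h_j$ be the values, at regular times, of possibly different two-phase solutions. Let $w\in L^2$ and $k\in L^\infty$. Suppose that
\[
\int G_j(u_j-w)\to0,\qquad\limsup_j\int G_j(h_j-k)\le0,
\]
whenever $0\le G_j\le C$ and $\|\nabla G_j\|_2\le C(1+\|\nabla\nu_j\|_2)$. Then each weak$^*$ limit point of $(h_j)$ is at most $H(w)\one_{\{k\ge H(w)\}}$.
\end{lemma}

\begin{proof}
The functions $\nu_j$ take values in $J:=[W'(s_+),W'(s_-)]$. The map $W':\Sigma_M\to J\setminus\{0\}$ has a continuous inverse $\mathsf u$. Where $\nu_j\ne0$ we have $u_j=\mathsf u(\nu_j)$ and $h_j=W(\mathsf u(\nu_j))$. The function $W\circ\mathsf u$ extends continuously by $0$ at the origin.

Let $\lambda_x$ be a Young measure of $(\nu_j)$. Take $G_j=\varphi g(\nu_j)$, with $\varphi\in C^\infty(\T^d)$ and $g\in C_c^\infty(\R\setminus\{0\})$ nonnegative. We find, for a.e. $x$ and all such $g$,
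\[
\int g(z)\big(\mathsf u(z)-w(x)\big)\,d\lambda_x(z)=0,\qquad\int g(z)\big(W(\mathsf u(z))-k(x)\big)\,d\lambda_x(z)\le0.
\]
Suppose that $\lambda_x\ne\delta_0$. The first relation shows that $w(x)\in\Sigma_M$ and that $\lambda_x$ is supported in $\{0,W'(w(x))\}$. The second then gives $k(x)\ge W(w(x))$. The conclusion follows by integrating $W\circ\mathsf u$ against $\lambda_x$.
\end{proof}

\begin{proof}[Proof of (i)]
Since $\nabla\mu\in L^2(Q)$, there are regular times $t_j\downarrow0$ with $t_j\|\nabla\mu(t_j)\|_2^2\to0$. By \eqref{test}, Lemma \ref{dich} applies with $w=\ub$ and $k=h_0$. Hence $h_0(x)\in\{0,H(\ub(x))\}$ for a.e. $x$. Set
\[
\Sigma:=\{x\in\Sigma_G(\ub):h_0(x)=0\}.
\]
Then $\Sigma\supseteq\Sigma_L(\ub)$ and $h_0=W(\ub)\one_{\Sigma_G(\ub)\setminus\Sigma}$.

By weak lower semicontinuity, $e_0-h_0\ge W^{**}(\ub)$ as measures. On the other hand, by convexity,
\[
F^{**}(u(t_j))-F^{**}(\ub)\le\int\beta(u(t_j))(u(t_j)-\ub)\le\sqrt{t_j}\,\|\nabla\mu(t_j)\|_2\|\nabla\mu\|_{L^2(Q)}\to0.
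\]
Thus $e_0=W^{**}(\ub)+h_0=W(\ub)\one_{\T^d\setminus\Sigma}$.
\end{proof}

For later use we record two consequences:
\begin{equation}\label{cons}
h_0\le H(\ub),\qquad\|\nabla\mu\|^2_{L^2(Q)}\le\int W(\ub).
\end{equation}

\begin{proof}[Proof of (ii)]
Since $\beta$ is nondecreasing,
\[
\frac12\frac d{dt}\|u-u^S\|_{-1}^2=-\int\big(\beta(u)+\nu-\beta(u^S)\big)(u-u^S)\le\|\nabla\nu\|_2\|u-u^S\|_{-1}.
\]
Hence $\|u(t)-u^S(t)\|_{-1}\le\int_0^t\|\nabla\nu\|_2$, and the estimate follows from \eqref{hglob}. If $h_0=0$, then \eqref{hglob} gives $h=0$, and so $\nu=0$.
\end{proof}

\begin{proof}[Proof of (iii)]
It suffices to treat a small ball $B_\rho$ with $B_{2\rho}\subset O$. Set $\vartheta:=|\mu^{(+)}|-|\mu^{(-)}|$. Then $|\vartheta|=|\mu|$ and $|\nabla\vartheta|=|\nabla\mu|$. By (b), there is $c>0$ such that $\vartheta\,(u-\ub)\ge c|\mu|$ in $(0,T)\times O$.

Let $\tau$ be a regular time, and set
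\[
\rho_n:=\rho(1+2^{-n}),\qquad Y_n:=\int_0^\tau\!\!\int_{B_{\rho_n}}\mu^2.
\]
Let $\zeta$ be a cut-off function between $B_{\rho_{n+1}}$ and $B_{\rho_n}$, with $|\nabla\zeta|\le C2^n$. Put $D(t):=\|\zeta\nabla\mu(t)\|_2+\|\mu(t)\nabla\zeta\|_2$. By (i) we have $e_0=0$ in $O$. The energy inequality with $\varphi=\zeta^2$ therefore gives $\int_0^\tau D^2\le C4^nY_n$. By (a),
\[
c\|\zeta^2\mu(t)\|_1\le\int\zeta^2\vartheta(t)\,(u(t)-\ub)\le2D(t)\int_0^tD(s)\,ds.
\]
Hence $\int_0^\tau\|\zeta^2\mu\|_1^2\le C\tau(4^nY_n)^2$.

Let $\theta:=2/(d+2)$. We apply Nash's inequality $\|v\|_2\le C\|\nabla v\|_2^{1-\theta}\|v\|_1^\theta$ to $v=\zeta^2\mu$, and then H\"older's inequality in time. This yields
\[
Y_{n+1}\le C\tau^\theta(4^nY_n)^{1+\theta}.
\]
If $\tau$ is small enough, this recursion implies $Y_n\to0$. Thus $\mu=0$ in $(0,\tau)\times B_\rho$, and $u_t=0$ there by (a).
\end{proof}

\begin{proof}[Proof of (iv)]
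For $0<\delta<T$, consider the data $\ub$ such that every two-phase solution starting from $\ub$ satisfies $\int h(t)\le\delta$ for a.e. $t>\delta$. Let $\mathcal O_\delta$ be the interior of this set in $L^{q+2}$. On $\mathcal G:=\bigcap_{n>1/T}\mathcal O_{1/n}$ we have $h=0$, hence $h_0=0$. It remains to show that each $\mathcal O_\delta$ is dense.

Fix $v\in L^\infty(\T^d)$, $s_0\in\Sigma_L$ and $\theta\in(0,1)$. Let $v_j$ equal $s_0$ where the fractional part of $jx_1$ is less than $\theta$, and equal $v$ elsewhere. Then $\|v_j-v\|_{q+2}\le C\theta^{1/(q+2)}$, with $C$ independent of $j$ and $\theta$. It is therefore enough to prove that some $v_j$ belongs to $\mathcal O_\delta$. Weakly in $L^2$,
\[
v_j\rightharpoonup w:=(1-\theta)v+\theta s_0,\qquad H(v_j)\rightharpoonup k:=(1-\theta)H(v).
\]
The key observation is that
\begin{equation}\label{gap}
k<H(w)\qquad\text{wherever }w\in\Sigma_M.
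\end{equation}
This is clear where $v\notin\Sigma_M$. Where $v$ and $w$ both lie in $\Sigma_M$, they lie in the same component and $w$ is closer to $s_0$. So $W(w)\ge W(v)>0$ there.

Suppose that no $v_j$ belongs to $\mathcal O_\delta$. Since $H$ is bounded and upper semicontinuous, we can find data $\ub_j$ with
\[
\|\ub_j-v_j\|_{q+2}+\int\max\{H(\ub_j)-H(v_j),0\}\le\frac1j,
\]
and two-phase solutions $(u_j,\mu_j)$ starting from $\ub_j$ which violate the condition defining $\mathcal O_\delta$. By \eqref{cons}, $(\nabla\mu_j)$ is bounded in $L^2(Q)$. Set
\[
\eta_j:=\frac1j+\|v_j-w\|_{H^{-1}}+\|H(v_j)-k\|_{H^{-1}},
\]
so that $\eta_j\to0$. We can choose regular times $t_j\in(\eta_j^2,\eta_j)$ with $t_j\|\nabla\mu_j(t_j)\|_2^2\le C/|\log\eta_j|$.

Any sequence $(G_j)$ as in Lemma \ref{dich} then satisfies $\eta_j\|G_j\|_{H^1}\le\sqrt{t_j}\|G_j\|_{H^1}\to0$. By \eqref{test} and \eqref{cons},
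\begin{align*}
\int G_j(u_j(t_j)-w)&=\int G_j(v_j-w)+o(1)=o(1),\\
\int G_j(h_j(t_j)-k)&\le\int G_j(H(v_j)-k)+o(1)=o(1).
\end{align*}
Lemma \ref{dich} and \eqref{gap} give $\int h_j(t_j)\to0$. Since $\int h_j(t)$ is nonincreasing and $t_j\to0$, this contradicts the choice of $(u_j,\mu_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given a sequence $\eps\downarrow0$, pass to a subsequence as in Theorem \ref{main} along which also $e_\eps(0)\,dx\to\overline e$. Consider any limit point.

In case (A), letting $t\downarrow0$ in \eqref{ebar} gives $W(\ub)\one_{\T^d\setminus\Sigma}\le\overline e$. Hence $\Sigma=\Sigma_G(\ub)$ up to a null set. In case (B) the same holds by Theorem \ref{wrinkle} (iv). By Theorem \ref{wrinkle} (ii), the only limit point is $(u^S,\beta(u^S),W^{**}(u^S))$. So the subsequence converges almost surely.

By \eqref{en}, the functions $F_\eps(\ue(\cdot))$ are nonincreasing up to a uniformly vanishing error. They converge in $L^1(0,T)$ to the continuous function $F^{**}(u^S(\cdot))$, and hence at every $t\in(0,T)$. Since the initial sequence was arbitrary, all the convergences hold in probability.
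\end{proof}

\appendix
\section{}
We give two examples, for the quartic potential and $d=1$.

\emph{A deterministic source does not suffice.} Solve the uniformly parabolic equation $v_t=-(W'(v))_{xx}$ on $[0,T]$, with a smooth nonconstant datum taking values in $\Sigma_L$. Reversing time, we get a smooth nonstationary solution of $v_t=(W'(v))_{xx}$ with values in $\Sigma_L$. Then $\ue=v$ solves \eqref{CH} with $\sigma_\eps=\eps^2$ and $f=v_{xxxx}$. Condition (A) holds, but $u^S$ is stationary, so $\ue$ does not converge to $u^S$.

\emph{The inequality in {\rm(A)} must be strict.} Let $\ub_\eps=\ub$ be smooth and nonconstant, with mean $m\in(-1,s_-)$. Write $u=\ue$. Testing \eqref{CH} with $-u_{xx}$ gives
\[
\frac12\frac d{dt}\|u_x\|_2^2\le-\int W''(u)u_{xx}^2-\int W'''(u)u_x^2u_{xx}-\sigma_\eps\int fu_{xx}.
\]
We have $\|u_x\|_4^2\le3\|u-m\|_\infty\|u_{xx}\|_2$ and $\|u-m\|_\infty\le\|u_x\|_2$. Since $W''(m)>0$, the right hand side is at most $C\sigma_\eps^2\|f\|_2^2$ as long as $\|u_x\|_2$ is small.

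If $\|\ub_x\|_2$ is small, it follows that, for small $\eps$, $\ue$ stays bounded in $H^1$ and takes values in a compact subset of $(-1,s_-)$. Every limit therefore solves $u_t=(W'(u))_{xx}$ and is not stationary, whereas $u^S$ is. In this example $\overline e=W(\ub)\,dx$, and the wrinkled set is empty.

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967).
\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz, S. Shmarev, Energy Methods for Free Boundary Problems, Birkh\"auser, 2002.
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga, Convergence of the one-dimensional Cahn-Hilliard equation, SIAM J. Math. Anal. 44 (2012); arXiv:1202.1735.
\bibitem{BFG} G. Bellettini, G. Fusco, N. Guglielmi, A concept of solution and numerical experiments for forward-backward diffusion equations, Discrete Contin. Dyn. Syst. 16 (2006), 783--842.
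\bibitem{BMW} D. Bl\"omker, S. Maier-Paape, T. Wanner, Spinodal decomposition for the Cahn-Hilliard-Cook equation, Comm. Math. Phys. 223 (2001).
\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones, North-Holland, 1973.
\bibitem{CFP} M. Caselli, M. Freguglia, N. Picenni, On De Giorgi's conjecture about the fourth order regularization of the Perona-Malik equation, arXiv:2612.04136.
\bibitem{CaHo} R. G. Casten, C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, J. Differential Equations 27 (1978).
\bibitem{Ch} X. Chen, Global asymptotic limit of solutions of the Cahn-Hilliard equation, J. Differential Geom. 44 (1996).
\bibitem{DG} E. De Giorgi, Congetture riguardanti alcuni problemi di evoluzione, Duke Math. J. 81 (1996), 255--268.
\bibitem{De} M. G. Delgadino, Convergence of a one dimensional Cahn-Hilliard equation with degenerate mobility, arXiv:1510.05021.
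\bibitem{JGNKJ} C. Jin, R. Ge, P. Netrapalli, S. M. Kakade, M. I. Jordan, How to escape saddle points efficiently, Proc. ICML, 2017.
\bibitem{KMW} I. Kim, A. Mellet, J. S.-H. Wu, Aggregation-diffusion phenomena: from microscopic models to free boundary problems, arXiv:2401.01840.
\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{MW} S. Maier-Paape, T. Wanner, Spinodal decomposition for the Cahn-Hilliard equation in higher dimensions: nonlinear dynamics, Arch. Ration. Mech. Anal. 151 (2000).
\bibitem{Ma} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. Res. Inst. Math. Sci. 15 (1979).
\bibitem{Pe} R. L. Pego, Front migration in the nonlinear Cahn-Hilliard equation, Proc. Roy. Soc. London A 422 (1989).
\bibitem{Pl} P. I. Plotnikov, Passing to the limit with respect to viscosity in an equation with variable parabolicity direction, Differential Equations 30 (1994), 614--622.
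\bibitem{SS} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg-Landau, Comm. Pure Appl. Math. 57 (2004).
\bibitem{Sc} A. Scheel, Spinodal decomposition and coarsening fronts in the Cahn-Hilliard equation, arXiv:1210.4444.
\bibitem{Te} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, 1997.
\bibitem{Vi} A. Visintin, Models of Phase Transitions, Birkh\"auser, 1996.
\end{thebibliography}
\end{document}
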